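\documentclass[letterpaper,12pt]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{const}[thm]{Construction}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}

\title{Degrees and normal quotients of graphs with multiply transitive matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matching with $m$ edges is \textit{permutable} if automorphisms of the graph induce the symmetric group $S_m$ on it. Schaefer and Swartz studied the normal quotients of locally primitive, arc-transitive graphs of degree $m\ge6$ with such a matching, and left the range $m\le5$ open. We show that local primitivity is automatic, and we determine exactly which quotients occur for every $m\ge3$. Their statement is true for $m=5$ and false for $m=3,4$, and a further type of quotient, represented by the Hoffman--Singleton graph, occurs for $m=7$. We also remove arc-transitivity from their degree bound: for $m\ge4$, the least maximum degree of a connected graph with a permutable $m$-matching is $m$, except that it is $4$ when $m=5$. This is a case of an exact criterion for arbitrary transitive groups. Finally, we classify the graphs with a $2$-transitive perfect matching, finding infinite families that are missing from the earlier list.
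\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. Let $\M$ be a matching with $m$ edges in a graph $\Gamma$, and let $G\le\Aut(\Gamma)$. Following Schaefer and Swartz \cite{SS}, who attribute the notion to Zaslavsky, we call $\M$ a \textit{$G$-permutable $m$-matching} if its stabilizer $G_\M$ induces $S_m$ on it. We omit $G$ when $G=\Aut(\Gamma)$. The matching is \textit{$k$-transitive} if $\Aut(\Gamma)_\M$ is $k$-transitive on it. More generally, for a transitive permutation group $P$, we call $\M$ a \textit{$P$-matching} if some subgroup of $\Aut(\Gamma)_\M$ induces on $\M$ a group permutation isomorphic to $P$.

The paper \cite{SS} contains a lower bound on the degree of an arc-transitive graph with a permutable matching, a reduction theorem for the graphs that attain the bound, and a list of graphs with a $2$-transitive perfect matching. We know of no later work on these questions. Our purpose is to give a sharp form of each result, the main one being Theorem \ref{thm:quotient}. Section \ref{sect:background} collects the background and Section \ref{sect:constructions} the constructions.

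By \cite[Theorem 1.1]{SS}, a connected arc-transitive graph with a permutable $m$-matching has degree at least $m$ when $m\ge4$. In Section \ref{sect:local} we drop the symmetry hypothesis and allow any transitive group in place of $S_m$. The implication from (i) to (iii) below comes from a classical argument about edge stabilizers; see \cite{BL,Luks}.

\begin{thm}\label{thm:degree}
Let $P$ be a transitive permutation group with point stabilizer $P_0$, and let $d\ge3$. The following are equivalent:
\begin{itemize}
\item[(i)] some connected graph of maximum degree at most $d$ contains a $P$-matching;
\item[(ii)] some connected $d$-regular graph contains a $P$-matching;
\item[(iii)] every composition factor of $P_0$ is isomorphic to a subgroup of $S_{d-1}$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:degree}
Let $m\ge4$. The least maximum degree of a connected graph with a permutable $m$-matching is $m$ if $m\ne5$, and $4$ if $m=5$. For $m=5$ it is attained by a vertex-transitive graph, but by no arc-transitive graph.
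\end{cor}

Section \ref{sect:degreem} concerns arc-transitive graphs of degree exactly $m$. By a \textit{pair} $(\Gamma,G)$ we mean a connected graph $\Gamma$ together with an arc-transitive group $G\le\Aut(\Gamma)$. The pair is \textit{locally-$L$} if a vertex stabilizer induces the permutation group $L$ on the neighbors of the vertex. A graph is \textit{near-polygonal} if it has a family of cycles, all of one length, such that each path of length two lies in exactly one of them. It is \textit{$G$-near-polygonal} if the family can be chosen to be $G$-invariant.

Let $(\Gamma,G)$ be a locally primitive pair of degree $m\ge6$ with a $G$-permutable $m$-matching, and let $N$ be a normal subgroup of $G$ with more than two orbits on vertices. Then \cite[Theorem 1.2]{SS} states that either the normal quotient $\Gamma_N$ has a permutable $m$-matching, or $\Gamma_N$ is near-polygonal and $(\Gamma_N,G/N)$ is locally-$S_m$. Whether this holds for $m\le5$ is left open there. The following theorem covers all $m\ge3$, does not assume local primitivity, and has a converse.

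\begin{thm}\label{thm:quotient}
Let $(\Gamma,G)$ be a pair of degree $m\ge3$ with a $G$-permutable $m$-matching. Then $(\Gamma,G)$ is locally-$A_m$ or locally-$S_m$. Let $N$ be a normal subgroup of $G$ with more than two orbits on vertices, put $(\Sigma,X)=(\Gamma_N,G/N)$, and let $e=\{\alpha,\beta\}$ be an edge of $\Sigma$. If $\Sigma$ has no $X$-permutable $m$-matching, then one of the following holds:
\begin{itemize}
\item[(1)] $m\ge4$, $(\Sigma,X)$ is locally-$S_m$, $X_\alpha\cong S_m$, $X_e\cong S_{m-1}\times S_2$, and $\Sigma$ is $X$-near-polygonal;
\item[(2)] $m=7$, $(\Sigma,X)$ is locally-$S_7$, $X_\alpha\cong S_7$, $X_e\cong\Aut(S_6)$, and $\Sigma$ is not $X$-near-polygonal;
\item[(3)] $m=4$, $(\Sigma,X)$ is locally-$A_4$, and $X_e$ is nonabelian;
\item[(4)] $m=3$ and $X_\alpha\cong A_3$ or $S_3$.
\end{itemize}
Conversely, every pair $(\Sigma,X)$ of degree $m$ that satisfies one of (1)--(4) is the quotient of such a pair $(\Gamma,G)$ by a nontrivial normal subgroup. In each case, and for each $m$ that the case allows, there is an example in which $\Sigma$ has no permutable $m$-matching.
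\end{thm}

This settles the question of Schaefer and Swartz. Their statement holds for $m=5$. It fails for $m=3$ and $m=4$, where $(K_4,A_4)$ and $(K_5,A_5)$ occur as quotients. Case (2) comes from the outer automorphism of $S_6$, which is overlooked in the proof of \cite[Lemma 5.1]{SS}. That proof asserts the existence of an $X$-invariant family of cycles, and in case (2) there is none. We do not decide whether the graphs in (2) are near-polygonal with respect to a family that is not invariant.

Section \ref{sect:classification} deals with perfect matchings. If $\M$ is a perfect matching of $\Gamma$, let $\Gamma^*$ be the complement of $\Gamma$ with the edges of $\M$ restored. Then $\Gamma^{**}=\Gamma$ and $\Aut(\Gamma^*)_\M=\Aut(\Gamma)_\M$. The graphs in the next theorem, and their matchings, are described after the statement.

\begin{thm}\label{thm:perfect}
Let $\M$ be a perfect matching of $\Gamma$ with $m\ge2$ edges. Then $\M$ is $2$-transitive if and only if $(\Gamma,\M)$ or $(\Gamma^*,\M)$ is isomorphic to one of the following graphs with its natural matching:
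\begin{itemize}
\item[(1)] $m\cdot K_2$;
\item[(2)] the complementary prism of $K_m$;
\item[(3)] the complementary prism of a Paley graph, a Peisert graph, or the sporadic Peisert graph on $23^2$ vertices;
\item[(4)] the Paley incidence graph over $\GF(m)$, where $m\equiv3\pmod4$ is a prime power;
\item[(5)] $D(\T)$, where $\T$ is one of the two-graphs listed in Lemma \ref{lem:known}(c).
\end{itemize}
\end{thm}

Each of these graphs has vertex set $\Omega\times\{1,-1\}$ with $|\Omega|=m$, and its natural matching joins $(x,1)$ to $(x,-1)$. The other edges are as follows, for $x\ne y$. In the \textit{complementary prism} of a graph $\Theta$ on $\Omega$, we have $(x,1)\sim(y,1)$ if $x\sim y$ in $\Theta$, and $(x,-1)\sim(y,-1)$ otherwise. In the \textit{Paley incidence graph}, $\Omega=\GF(m)$ and $(x,1)\sim(y,-1)$ if $y-x$ is a square. In $D(\T)$, we have $(x,s)\sim(y,t)$ if $st=S_{xy}$, where $S$ is a sign matrix of the two-graph $\T$ (see Section \ref{subsect:twographs}).

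The list in \cite[Theorem 1.3]{SS} contains only the Petersen graph from (3), and only the graphs of the empty and complete two-graphs from (5). One omitted graph is easily checked by hand: add to the icosahedron the six edges joining antipodal vertices. The rotation group is $2$-transitive on these edges. The graph is $6$-regular and has triangles but no $K_4$, so it is neither $K_{6,6}$ nor two copies of $K_6$ joined by a matching. We end the paper by extending the classification to $2$-homogeneous perfect matchings.

\section{Background}\label{sect:background}

We write $\Gamma(\alpha)$ for the set of neighbors of $\alpha$, and $H^\Delta$ for the group induced by $H$ on an invariant set $\Delta$. For an edge $e=\{\alpha,\beta\}$, the group $G_{\alpha\beta}=G_\alpha\cap G_\beta$ has index at most two in the setwise stabilizer $G_e$. The kernel of $G_\alpha$ on $\Gamma(\alpha)$ is $G_\alpha^{[1]}$, and $G_{\alpha\beta}^{[1]}=G_\alpha^{[1]}\cap G_\beta^{[1]}$. An \textit{$s$-arc} is a walk of length $s$ without immediate returns. A \textit{section} of a group is a quotient of a subgroup, and groups of prime order count as simple.

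\subsection{Vertex and edge stabilizers}

The first two lemmas are standard.

\begin{lem}\label{lem:chain}
Let $\Gamma$ be connected, let $G\le\Aut(\Gamma)$, and let $e=\{\alpha,\beta\}$ be an edge.
\begin{itemize}
\item[(a)] Every simple section of $G_{\alpha\beta}$ is a section of $G_{\gamma\delta}^{\Gamma(\gamma)\setminus\{\delta\}}$ for some arc $(\gamma,\delta)$.
\item[(b)] If $\Gamma$ has maximum degree at most $d$, where $d\ge3$, then every simple section of $G_e$ embeds in $S_{d-1}$.
\end{itemize}
\end{lem}

\begin{proof}
List the vertices as $\gamma_0=\alpha,\gamma_1=\beta,\gamma_2,\dots$, so that each after the first is adjacent to an earlier one. Put $U_0=G_{\alpha\beta}$, and let $U_{i+1}$ be the pointwise stabilizer of $\Gamma(\gamma_i)$ in $U_i$. Then $U_i$ fixes $\gamma_i$ and one of its neighbors. So the $U_i$ form a subnormal series ending in $1$, and each factor embeds in a group of the form given in (a). A simple section of $U_0$ is a section of one of these factors, which proves (a).

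The group $S_{d-1}$ has a chain of subgroups descending to $1$ with all indices at most $d-1$. Taking intersections and images shows that each of its sections has such a chain. A simple section of $S_{d-1}$ therefore has a proper subgroup of index at most $d-1$, and so embeds in $S_{d-1}$. Since $|G_e:G_{\alpha\beta}|\le2$, part (b) follows.
\end{proof}

\begin{lem}\label{lem:family}
Let $(\Gamma,G)$ be a pair, and let subgroups $R_\gamma\le G_\gamma$ satisfy $(R_\gamma)^g=R_{\gamma^g}$ for all vertices $\gamma$ and all $g\in G$. If $R_\alpha\le R_\beta$ for some edge $\{\alpha,\beta\}$, then $R_\alpha=1$.
\end{lem}

\begin{proof}
By arc-transitivity and connectedness the $R_\gamma$ are all equal, so they fix every vertex.
\end{proof}

We use the Thompson--Wielandt theorem in the following form.

\begin{lem}[{\cite{Gardiner}; see also \cite[Theorem 6.1]{GLST}}]\label{lem:TW}
Let $(\Gamma,G)$ be a locally primitive pair and let $\{\alpha,\beta\}$ be an edge. If $G_{\alpha\beta}^{[1]}\ne1$, then it is a $p$-group for some prime $p$, and $G_{\alpha\beta}^{\Gamma(\alpha)}$ has a nontrivial normal $p$-subgroup.
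\end{lem}

We also need the vertex stabilizers in degree five, whose determination builds on work of Weiss.

\begin{lem}[{\cite[Theorem 1.1]{GF}; see also \cite{Morgan}}]\label{lem:five}
A nonsolvable vertex stabilizer in a pair of degree $5$ is isomorphic to one of $A_5$, $S_5$, $A_4\times A_5$, $(A_4\times A_5){:}2$, $S_4\times S_5$, $\mathrm{ASL}(2,4)$, $\mathrm{AGL}(2,4)$, $\mathrm{A\Sigma L}(2,4)$, $\mathrm{A\Gamma L}(2,4)$, or $2^6{:}\mathrm{\Gamma L}(2,4)$.
\end{lem}

\subsection{Normal quotients and covers}

For $N\unlhd G\le\Aut(\Gamma)$, the \textit{normal quotient} $\Gamma_N$ has the $N$-orbits as its vertices, two of them being adjacent when an edge of $\Gamma$ joins them. We say that $(\Gamma,G)$ \textit{covers} $(\Gamma_N,G/N)$ if $N$ is semiregular on vertices, $N$ is the kernel of $G$ on $\Gamma_N$, and the projection maps neighborhoods bijectively to neighborhoods. In that case the edges lying over a given edge of $\Gamma_N$ form a matching, on which $N$ is regular. It follows that $G\to G/N$ maps the stabilizer of a vertex or an edge isomorphically onto the stabilizer of its image, and that the two pairs have the same local action.

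\begin{lem}[\cite{Praeger}]\label{lem:quot}
If $(\Gamma,G)$ is a locally primitive pair and $N\unlhd G$ has more than two orbits on vertices, then $(\Gamma,G)$ covers $(\Gamma_N,G/N)$.
\end{lem}

For a prime $p$, the \textit{cycle space} $Z_p(\Sigma)$ consists of the $\GF(p)$-valued functions $f$ on the arcs of $\Sigma$ such that $f(\gamma,\delta)=-f(\delta,\gamma)$ for each arc and $\sum_{\delta\in\Sigma(\gamma)}f(\gamma,\delta)=0$ for each vertex $\gamma$. A directed cycle is identified with the function that is $1$ on its arcs, $-1$ on their reverses, and $0$ elsewhere. The next lemma describes the homological cover.

\begin{lem}[\cite{MMP}]\label{lem:homology}
Every pair $(\Sigma,X)$ is covered by a pair $(\Gamma,G)$ for which $N\cong Z_p(\Sigma)$ and the conjugation action of $G/N=X$ on $N$ is its natural action on $Z_p(\Sigma)$.
\end{lem}

\subsection{Tournaments, self-complementary graphs, and two-graphs}\label{subsect:twographs}

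A \textit{sign matrix} on a set $\Omega$ is a symmetric matrix $S$ with zero diagonal and all other entries $\pm1$. Its \textit{two-graph} is the set of triples $\{x,y,z\}$ with $S_{xy}S_{yz}S_{zx}=-1$. Two sign matrices $S,S'$ have the same two-graph if and only if there are signs $\varepsilon(x)$ such that $S'_{xy}=\varepsilon(x)\varepsilon(y)S_{xy}$. (Fix $z$, and take $\varepsilon(z)=1$ and $\varepsilon(x)=S_{zx}S'_{zx}$ for $x\ne z$.) Hence $D(\T)$ and its natural matching are well defined up to isomorphism.

\begin{lem}\label{lem:known}\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite{Berggren,Kantor})} A vertex- and arc-transitive tournament on $q\ge3$ vertices is a Paley tournament: $q\equiv3\pmod4$ is a prime power, and the vertices can be identified with $\GF(q)$ so that $x\to y$ exactly when $y-x$ is a nonzero square.
\item[(b)] \textup{(\cite{Peisert})} The self-complementary arc-transitive graphs with more than one vertex are the Paley graphs, the Peisert graphs, and one sporadic graph on $23^2$ vertices.
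\item[(c)] \textup{(\cite{Taylor})} Up to complementation, the two-graphs with a $2$-transitive automorphism group are: the empty two-graphs; the Paley two-graphs on $q+1$ points, $q\equiv1\pmod4$; the unitary two-graphs on $q^3+1$ points, $q$ odd; the Ree two-graphs on $q^3+1$ points, $q=3^{2a+1}$; the two-graphs on $2^{2n}$ and on $2^{n-1}(2^n\pm1)$ points admitting $2^{2n}{:}\mathrm{Sp}(2n,2)$ and $\mathrm{Sp}(2n,2)$, respectively, $n\ge2$; and the two-graphs of $\mathrm{HS}$ and $\mathrm{Co}_3$ on $176$ and $276$ points. Here $q$ is a prime power.
\end{itemize}
\end{lem}

\section{Constructions of graphs with a prescribed matching}\label{sect:constructions}

We begin with the graphs needed for Theorem \ref{thm:degree}. They consist of trees of cosets attached to a Cayley graph whose vertices have been stretched into paths.

\begin{const}\label{const:tree}
Let $P$ be a transitive group with point stabilizer $P_0$. Let $P_0>P_1>\dots>P_r=1$ be a chain of subgroups, and let $s_1,\dots,s_k$ be nonidentity generators of $P$. Take the cosets $P_ig$ ($0\le i\le r$, $g\in P$) as vertices, and join $P_ig$ to $P_{i+1}g$ for $i<r$. Attach a pendant edge to each vertex $P_0g$. To each vertex $P_rg$ attach a path $P_rg,(g,1),\dots,(g,2k)$. Finally, join $(g,2j-1)$ to $(s_jg,2j)$ for all $g\in P$ and $1\le j\le k$.
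\end{const}

\begin{prop}\label{prop:tree}
If $d\ge3$ and $|P_i:P_{i+1}|\le d-1$ for all $i$, then some connected $d$-regular graph contains a $P$-matching.
\end{prop}

\begin{proof}
The graph of Construction \ref{const:tree} is connected, because the $s_j$ generate $P$. The vertex $P_ig$ has degree $1+|P_i:P_{i+1}|$ for $i<r$, and the other vertices have degree at most $3$. The group $P$ acts by right multiplication, and the pendant edges at the vertices $P_0g$ form a $P$-matching.

If the graph is not $d$-regular, take two copies of it and join the two copies of each vertex of degree less than $d$. The result is connected, still has a $P$-matching, and has larger minimum degree. Repeating this step gives a $d$-regular graph.
\end{proof}

\begin{prop}\label{prop:prism}
There is a connected vertex-transitive graph of degree $4$ with a permutable $5$-matching.
\end{prop}

\begin{proof}
Tutte's $8$-cage is the incidence graph of the $2$-subsets of $\{1,\dots,6\}$ and the partitions of this set into three $2$-subsets. It is connected, cubic and vertex-transitive. Take its Cartesian product with $K_2$. The five edges joining the two copies of $\{i,6\}$, for $1\le i\le5$, are permuted naturally by $S_5$.
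\end{proof}

Both local actions in Theorem \ref{thm:quotient} occur for every $m\ge3$. Indeed, let $K_{m,m}$ have vertices $(i,\pm1)$, and let $G$ be generated by $A_m\times A_m$ and the map $(i,s)\mapsto(i^{(1\,2)},-s)$. This pair is locally-$A_m$, and the edges $\{(i,1),(i,-1)\}$ form a $G$-permutable matching. The full automorphism group gives a locally-$S_m$ pair.

The next two results give the converse in Theorem \ref{thm:quotient}. The first extends the covering construction of \cite[Proposition 3.9]{SS}, where $\Sigma$ is assumed to be near-polygonal. Note that every edge of a pair of degree at least two lies on a cycle.

\begin{prop}\label{prop:coverS}
Every locally-$S_m$ pair $(\Sigma,X)$ with $m\ge3$ is covered, with $N\ne1$, by a pair $(\Gamma,G)$ that has a $G$-permutable $m$-matching.
\end{prop}

\begin{proof}
Choose a prime $p$ not dividing $|X_\alpha|$, and take the cover of Lemma \ref{lem:homology}. Let $c$ be a directed cycle through the arc $(\alpha,\beta)$, and put $f=\sum_{g\in X_{\alpha\beta}}c^g$. Then $X_{\alpha\beta}$ fixes $f$, and $f(\alpha,\beta)=|X_{\alpha\beta}|$. If $X_\alpha$ fixed $f$, then the values of $f$ on the arcs leaving $\alpha$ would have sum $|X_\alpha|\ne0$, which is impossible. Since $X_{\alpha\beta}$ is maximal in $X_\alpha$, it is the stabilizer of $f$ in $X_\alpha$.

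Let $\tilde\alpha$ lie over $\alpha$, with neighbors $\tilde\beta_1,\dots,\tilde\beta_m$, where $\tilde\beta_1$ lies over $\beta$. Regard $f$ as an element $n_1\in N$. Under $G_{\tilde\alpha}$ it has $m$ distinct conjugates $n_1,\dots,n_m$, which we number so that they are permuted in the same way as the $\tilde\beta_i$. Then $G_{\tilde\alpha}$ induces $S_m$ on the edges $\{\tilde\alpha^{n_i},\tilde\beta_i^{n_i}\}$. The vertices $\tilde\alpha^{n_i}$ are distinct because $N$ is semiregular, and the vertices $\tilde\beta_i^{n_i}$ lie over distinct neighbors of $\alpha$. So these edges form a matching.
\end{proof}

For $m\le4$ there is a second source of matchings, because $S_m$ has a regular normal subgroup that can be placed inside $N$.

\begin{prop}\label{prop:coverA}
Let $(\Sigma,X)$ be a locally-$A_m$ pair and let $e=\{\alpha,\beta\}$ be an edge. Suppose that $m=3$, or that $m=4$ and $X_e$ is nonabelian. Then $(\Sigma,X)$ is covered, with $N\ne1$, by a pair $(\Gamma,G)$ that has a $G$-permutable $m$-matching.
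\end{prop}

\begin{proof}
Put $p=3$ if $m=3$, and $p=2$ if $m=4$. It suffices to find a subgroup $B\le X_e$ and a $B$-invariant subspace $V\le Z_p(\Sigma)$ of order $m$ on which $B$ induces $\mathrm{GL}(V)$. Indeed, take the cover of Lemma \ref{lem:homology}, an edge $\tilde e$ over $e$, and the subgroup $\tilde B\le G_{\tilde e}$ that maps onto $B$. The $V$-orbit of $\tilde e$ is then a matching on which $V\tilde B$ induces $\mathrm{AGL}(V)=S_m$.

By Lemma \ref{lem:chain}(a), $X_{\alpha\beta}$ is trivial if $m=3$ and is a $3$-group if $m=4$. Hence $X_e=X_{\alpha\beta}\langle t\rangle$ for an involution $t$ that reverses $e$.

Let $m=3$, and let $c$ be a directed cycle through $(\alpha,\beta)$. Then $v=c-c^t$ satisfies $v(\alpha,\beta)=2\ne0$ and $v^t=-v$. Take $V=\langle v\rangle$ and $B=\langle t\rangle$.

Let $m=4$. If $t$ centralized $X_{\alpha\beta}$, then $X_\alpha^{[1]}=X_\beta^{[1]}$. This group would be trivial by Lemma \ref{lem:family}, and $X_e$ would be cyclic of order $6$. So $y^{-1}y^t\ne1$ for some $y\in X_{\alpha\beta}$. This element is inverted by $t$, and some power $x$ of it has order $3$. Put $B=\langle x,t\rangle\cong S_3$.

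By connectedness, $x$ fixes some vertex $\gamma$ and acts as a $3$-cycle on its four neighbors. No cycle through $\gamma$ is $x$-invariant, so $W=[Z_2(\Sigma),x]$ is nonzero. The space $W$ is $B$-invariant and is annihilated by $1+x+x^2$. As the characteristic is $2$, the involution $t$ fixes a nonzero $v\in W$. Then $V=\{0,v,v^x,v^{x^2}\}$ is as required.
\end{proof}

\section{The degree and the local action}\label{sect:local}

The results of this section rest on one observation. If $H\le G$ induces $P$ on a matching that contains $e$, then $H_e$ maps onto a point stabilizer of $P$. This point stabilizer is therefore a section of $G_e$.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Clearly (ii) implies (i), and (i) implies (iii) by the observation and Lemma \ref{lem:chain}(b). Assume (iii). By fixing points one at a time, we obtain in each composition factor of $P_0$ a chain descending to $1$ with indices at most $d-1$. Refining a composition series gives such a chain in $P_0$, and Proposition \ref{prop:tree} gives (ii).
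\end{proof}

In view of Proposition \ref{prop:prism}, a proof of the case $m=5$ of \cite[Theorem 1.1]{SS} must use arc-transitivity in an essential way. The next lemma provides such a proof.

\begin{lem}\label{lem:nosection}
If $(\Gamma,G)$ is a pair of degree $d\ge3$ and $e=\{\alpha,\beta\}$ is an edge, then $S_d$ is not a section of $G_e$.
\end{lem}

\begin{proof}
For $d\ne4$, the group $A_d$ is simple and does not embed in $S_{d-1}$, so Lemma \ref{lem:chain}(b) applies. Let $d=4$. If $G_\alpha^{\Gamma(\alpha)}$ is a $2$-group, then so is $G_e$, by Lemma \ref{lem:chain}(a). Otherwise the pair is locally-$A_4$ or locally-$S_4$, and $G_{\alpha\beta}^{[1]}$ is a $3$-group by Lemma \ref{lem:TW}. The quotient $G_{\alpha\beta}/G_{\alpha\beta}^{[1]}$ embeds in $S_3\times S_3$. Hence $G_{\alpha\beta}$ has a normal Sylow $3$-subgroup, and so do $G_e$ and all its sections. The group $S_4$ does not.
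\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Apply Theorem \ref{thm:degree} with $P_0=S_{m-1}$. For $m=4,5$ the composition factors have orders $2$ and $3$, so (iii) says that $d\ge4$. For $m\ge6$ they are $S_2$ and $A_{m-1}$, so (iii) says that $d\ge m$. The last assertion follows from Proposition \ref{prop:prism} and from Lemma \ref{lem:nosection} with $d=4$.
\end{proof}

We now show that local primitivity is forced when the degree is $m$.

\begin{prop}\label{prop:local}
A pair $(\Gamma,G)$ of degree $m\ge3$ with a $G$-permutable $m$-matching is locally-$A_m$ or locally-$S_m$.
\end{prop}

\begin{proof}
The group $L=G_\alpha^{\Gamma(\alpha)}$ is transitive of degree $m$, which settles the case $m=3$. In general $S_{m-1}$ is a section of $G_e$. By Lemma \ref{lem:chain}(a), every simple section of $S_{m-1}$ of order greater than $2$ is a section of the point stabilizer $L_\beta$. If $m=4$ or $5$, then $3m$ divides $|L|$, and this forces $L\ge A_m$. If $m\ge6$, then $|L_\beta|\ge|A_{m-1}|$, so $L$ has index at most two in $S_m$.
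\end{proof}

\section{Arc-transitive graphs of degree $m$ with a permutable $m$-matching}\label{sect:degreem}

The main step is the following proposition. For $m\ge6$ it corresponds to the first two cases in the proof of \cite[Lemma 5.1]{SS}. For $m\le5$ the group $X_{\alpha\beta}^{[1]}$ can be nontrivial, and we use instead a Frattini argument and an averaging argument of the kind behind Gasch\"utz's theorem on complements.

\begin{prop}\label{prop:kernel}
Let $(\Sigma,X)$ be a locally-$S_m$ pair, where $m\ge3$. If $X_\alpha^{[1]}\ne1$, then $\Sigma$ has an $X$-permutable $m$-matching.
\end{prop}

\begin{proof}
Write $Q_\gamma=X_\gamma^{[1]}$ and $Q=Q_\alpha$. Let $\Sigma(\alpha)=\{\beta_1,\dots,\beta_m\}$, $\Delta_i=\Sigma(\beta_i)\setminus\{\alpha\}$ and $D_i=Q^{\Delta_i}$. By Lemma \ref{lem:family}, $D_i\ne1$. Since $Q\unlhd X_{\alpha\beta_i}$, the group $D_i$ is normal in $\Sym(\Delta_i)$, and hence transitive. It follows that $X$ is transitive on $3$-arcs. By arc-transitivity, the $D_i$ and the groups induced by $Q_{\beta_i}$ on $\Sigma(\alpha)\setminus\{\beta_i\}$ are all permutation isomorphic.

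We first dispose of short cycles. If $\Sigma$ has a triangle, then the ends of every $2$-arc are adjacent. So $\Sigma$ is complete and $Q=1$, a contradiction. If $\Sigma$ has a $4$-cycle, then the ends of every $3$-arc are adjacent, and $\Sigma=K_{m,m}$. In this case let $X^+\le S_m\times S_m$ be the subgroup of $X$ preserving both parts; it projects onto each factor. Its kernel on the part $\Sigma(\alpha)$ contains $Q$. So this kernel induces on the other part a normal subgroup of $S_m$ that is not semiregular, and therefore contains $A_m$. By symmetry $X^+\ge A_m\times A_m$. As both projections are onto, $X^+$ contains all pairs of permutations of equal sign, and any perfect matching is $X$-permutable.

We may now assume that the girth is at least $5$, so that the sets $\Sigma(\alpha),\Delta_1,\dots,\Delta_m$ are pairwise disjoint. A \textit{transversal} is a set $\{\gamma_1,\dots,\gamma_m\}$ with $\gamma_i\in\Delta_i$, and it determines a matching with edges $\{\beta_i,\gamma_i\}$. It is enough to find a transversal whose stabilizer $H$ in $X_\alpha$ satisfies $HQ=X_\alpha$. The following three cases cover all nontrivial normal subgroups $D_i$ of $S_{m-1}$.

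\subsection*{Case 1: $m\ge6$}
By Lemma \ref{lem:TW}, $[Q,Q_{\beta_i}]\le Q\cap Q_{\beta_i}=1$. So $C=\langle Q_{\beta_1},\dots,Q_{\beta_m}\rangle\le X_\alpha$ centralizes $Q$, and $C$ is transitive on $\Sigma(\alpha)$. Choose $\gamma_1\in\Delta_1$ and put $R=Q\cap X_{\gamma_1}$. Since $D_1\ge A_{m-1}$, the group $R$ fixes no other vertex of $\Delta_1$. Since $C$ centralizes $R$, it follows that $R$ fixes exactly one vertex in each $\Delta_i$.

The resulting transversal is stabilized by $N_{X_\alpha}(R)$, which contains $C$ and $X_{\alpha\beta_1\gamma_1}$. The latter group induces $S_{m-1}$ on $\{\beta_2,\dots,\beta_m\}$, because $X_{\alpha\beta_1}=QX_{\alpha\beta_1\gamma_1}$. Thus $N_{X_\alpha}(R)Q=X_\alpha$.

\subsection*{Case 2: $m=4$ and $D_i=S_3$, or $m=5$ and $D_i\ge A_4$}
Let $R$ be a Sylow subgroup of $Q$ for the prime $m-2$. It induces a Sylow subgroup of each $D_i$, and so fixes exactly one vertex in each $\Delta_i$. The resulting transversal is stabilized by $N_{X_\alpha}(R)$, and $N_{X_\alpha}(R)Q=X_\alpha$ by the Frattini argument.

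\subsection*{Case 3: $m\le5$ and $D_i$ is regular}
Here $D_i$ is an elementary abelian $p$-group, where $(m,p)$ is $(3,2)$, $(4,3)$ or $(5,2)$. The group $D_1\times\dots\times D_m$ acts regularly on the transversals and is normalized by $X_\alpha$. So the transversals form an affine space over $\GF(p)$, on which $X_\alpha$ acts by affine maps and $Q$ acts by translations. The $Q$-orbits form a quotient affine space $Y$, on which $X_\alpha$ again acts by affine maps.

We claim that it suffices to find a subgroup $U\le X_\alpha$ that stabilizes a transversal and for which $|X_\alpha:UQ|$ is prime to $p$. Given such a $U$, some $X_\alpha$-orbit on $Y$ has length prime to $p$, and its barycenter is a fixed point. This point is an $X_\alpha$-invariant $Q$-orbit, and the stabilizer $H$ of any transversal in it satisfies $HQ=X_\alpha$.

Suppose that $m=3$ or $4$, so that $m=p+1$. Apply Lemma \ref{lem:family} to the subgroups generated by the elements of order $p$ in the groups $Q_\gamma$. These subgroups are nontrivial, so some $z\in Q_{\beta_1}$ of order $p$ lies outside $Q$. It fixes $\Delta_1$ pointwise and permutes $\beta_2,\dots,\beta_m$ in a single cycle. A vertex of $\Delta_1$, together with the $\langle z\rangle$-orbit of a vertex of $\Delta_2$, is therefore a transversal. As $m!/p$ is prime to $p$, we may take $U=\langle z\rangle$.

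Suppose that $m=5$. The elements of odd order in $Q$ act trivially on $\Delta_1$, so they lie in $Q_{\beta_1}$. Lemma \ref{lem:family}, applied to the subgroups generated by the elements of odd order in the $Q_\gamma$, shows that $Q$ is a $2$-group. Thus $|X_\alpha|=120\cdot2^a$ with $a\ge1$. The only groups of such an order in Lemma \ref{lem:five} are $\mathrm{ASL}(2,4)$ and $\mathrm{A\Sigma L}(2,4)$, and the first has no quotient $S_5$. So $X_\alpha\cong\mathrm{A\Sigma L}(2,4)$, and $Q$ is its translation subgroup. Consequently each $Q_\gamma$ is elementary abelian, and elements of order $3$ in $X_\gamma$ centralize no nonidentity element of $Q_\gamma$.

Let $T=\langle x\rangle$ be a Sylow $3$-subgroup of $X_{\alpha\beta_1}$. It has order $3$ and fixes exactly one further neighbor of $\alpha$, say $\beta_2$. Put $B=N_{X_{\alpha\beta_1}}(T)$. Then $B\cap Q=C_Q(T)=1$, and $B$ maps onto the normalizer of a Sylow $3$-subgroup of $X_{\alpha\beta_1}/Q\cong S_4$. So $B\cong S_3$, and $B$ fixes $\beta_2$. For $i=1,2$, the group $T$ is a Sylow subgroup of $X_{\alpha\beta_i}$, and so has a unique fixed vertex $\gamma_i\in\Delta_i$. Both $\gamma_1$ and $\gamma_2$ are fixed by $B$.

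The image of $Q_{\beta_1}$ in $X_{\alpha\beta_1}/Q\cong S_4$ is the normal four-group, on which $B$ acts faithfully. Let $b\in B$ be an involution, and choose $y\in Q_{\beta_1}$ whose image is not centralized by $b$. Then $v=yy^b$ is centralized by $b$ and lies outside $Q$. The product $vv^xv^{x^2}$ is centralized by $x$, and so is trivial. Hence $V=\{1,v,v^x,v^{x^2}\}$ is a subgroup of $Q_{\beta_1}$ normalized by $B$, and $U=VB$ maps isomorphically onto $S_4$. Now $U$ fixes $\gamma_1$, and the stabilizer of $\beta_2$ in $U$ is $B$, which fixes $\gamma_2$. So $\{\gamma_1\}\cup\gamma_2^U$ is a transversal stabilized by $U$. Since $|X_\alpha:UQ|=5$, the proof is complete.
\end{proof}

Next we treat the case in which the kernel is trivial.

\begin{lem}\label{lem:faithful}
Let $(\Sigma,X)$ be a locally-$S_m$ pair with $m\ge4$ and $X_\alpha^{[1]}=1$. Then it satisfies (1) or (2) of Theorem \ref{thm:quotient}. Moreover, (2) holds if and only if $X$ is transitive on $3$-arcs.
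\end{lem}

\begin{proof}
If $\Sigma$ is $X$-near-polygonal, then the stabilizer of a $2$-arc fixes every vertex of the distinguished cycle through it. In that case $X$ is not transitive on $3$-arcs.

Let $e=\{\alpha,\beta\}$. The group $X_{\alpha\beta}\cong S_{m-1}$ has trivial center. Suppose first that some element of $X_e$ induces an outer automorphism on it. Then $m=7$ and $X_e\cong\Aut(S_6)$. Such an element interchanges $\Sigma(\alpha)\setminus\{\beta\}$ and $\Sigma(\beta)\setminus\{\alpha\}$, so these sets carry the two inequivalent actions of $S_6$ on six points. A point stabilizer for one action is transitive in the other. Hence $X$ is transitive on $3$-arcs, and (2) holds.

Otherwise $X_e=X_{\alpha\beta}\times\langle t_e\rangle$, where $t_e$ is the unique central involution of $X_e$; it reverses $e$. Define the \textit{successor} of a $2$-arc $(\gamma,\alpha,\beta)$ to be $(\alpha,\beta,\gamma^{t_e})$, where $e=\{\alpha,\beta\}$. This rule commutes with $X$. It is also reversible: if $(\alpha,\beta,\delta)$ succeeds $(\gamma,\alpha,\beta)$, then $(\beta,\alpha,\gamma)$ succeeds $(\delta,\beta,\alpha)$.

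Iterating the rule from a $2$-arc $(\alpha_0,\alpha_1,\alpha_2)$ gives a walk $\alpha_0,\alpha_1,\alpha_2,\dots$. Choose $g\in X$ mapping the first $2$-arc to its successor. Then $\alpha_i=\alpha_0^{g^i}$ for all $i$, so the walk runs repeatedly around a cycle whose vertex set is an orbit of $\langle g\rangle$. Every $2$-arc on this cycle, in either direction, gives the same cycle. So each path of length two lies in exactly one of the cycles obtained in this way. These cycles form a single $X$-orbit, and (1) holds.
\end{proof}

\begin{lem}\label{lem:HS}
The Hoffman--Singleton graph $\Sigma$, with $X=\Aut(\Sigma)$, satisfies (2) of Theorem \ref{thm:quotient} and has no permutable $7$-matching.
\end{lem}

\begin{proof}
The graph has $50$ vertices, degree $7$ and girth $5$. The group $X$ is transitive on $3$-arcs, and $X_\alpha\cong S_7$ acts naturally on $\Sigma(\alpha)$; see \cite[Section 13.1]{BCN}. So (2) holds by Lemma \ref{lem:faithful}.

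Suppose that $\M$ is a permutable $7$-matching containing $e=\{\alpha,\beta\}$. Then $X_\M\cap X_e$ maps onto $S_6$. The group $\Aut(S_6)$ has trivial center, and its subgroups of index two are the pairwise nonisomorphic groups $S_6$, $\mathrm{PGL}(2,9)$ and $M_{10}$. Hence $X_\M\cap X_e=X_{\alpha\beta}$. By transitivity on $3$-arcs, the orbits of this group on the vertices outside $e$ are $\Sigma(\alpha)\setminus\{\beta\}$, $\Sigma(\beta)\setminus\{\alpha\}$, and one orbit of length $36$. The twelve ends of the other edges of $\M$ must therefore make up the first two orbits. But no two of these vertices are adjacent, since the girth is $5$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
The first assertion is Proposition \ref{prop:local}. By Lemma \ref{lem:quot}, $(\Gamma,G)$ covers $(\Sigma,X)$. Assume that $\Sigma$ has no $X$-permutable $m$-matching. If the pairs are locally-$S_m$, then $X_\alpha^{[1]}=1$ by Proposition \ref{prop:kernel}. This gives (4) when $m=3$, and it gives (1) or (2) when $m\ge4$, by Lemma \ref{lem:faithful}.

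Suppose that the pairs are locally-$A_m$. If $m=3$, then $X_{\alpha\beta}=1$ by Lemma \ref{lem:chain}(a), and (4) holds. If $m=4$, then $X_e$ is isomorphic to an edge stabilizer in $G$, so it has $S_3$ as a section, and (3) holds. It remains to exclude $m\ge5$. Let $\M$ be a $G$-permutable $m$-matching and put $H=G_\M$. Since $H$ is primitive on $\M$, the images of its edges in $\Sigma$ are either all equal or all distinct.

Suppose that they are all equal. The group $H\cap N$ acts semiregularly on $\M$, and $S_m$ has no nontrivial semiregular normal subgroup. So $H\cap N=1$. Then $H$ embeds in an edge stabilizer of $X$, contrary to Lemma \ref{lem:nosection}.

Suppose that they are distinct. By $2$-transitivity, they are pairwise disjoint or pairwise intersecting. In the first case they form an $X$-permutable matching, contrary to our assumption. In the second case, as $m>3$, they are the $m$ edges at one vertex. Then $H$ fixes this vertex and induces $S_m$ on its neighbors, whereas $(\Sigma,X)$ is locally-$A_m$.

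The converse follows from Propositions \ref{prop:coverS} and \ref{prop:coverA}. Finally, $K_{m+1}$ has no matching with $m$ edges when $m\ge3$. So $(K_{m+1},S_{m+1})$, $(K_5,A_5)$ and $(K_4,A_4)$ are the required examples for (1), (3) and (4); in the second of these $X_e\cong S_3$. Lemma \ref{lem:HS} gives the example for (2).
\end{proof}

\section{The graphs with a 2-transitive perfect matching}\label{sect:classification}

In this section $\M$ is a perfect matching of $\Gamma$ with $m\ge2$ edges, and $A=\Aut(\Gamma)_\M$. We label the ends of each $x\in\M$ as $(x,1)$ and $(x,-1)$. An element $g\in A$ then acts by $(x,s)\mapsto(x^g,\varepsilon_g(x)s)$ for certain signs $\varepsilon_g(x)$. If $\M$ is $2$-transitive, then any two of its edges are joined by the same number $c$ of edges of $\Gamma$. Passing to $\Gamma^*$ replaces $c$ by $4-c$, so the essential cases are $c=2$ and $c=1$.

\subsection{The case $c=2$}

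Here we use the familiar correspondence between two-graphs and double covers of complete graphs; see \cite[Section 1.5]{BCN}.

\begin{lem}\label{lem:c2}
The matching $\M$ is $2$-transitive with $c=2$ if and only if it is the natural matching of $D(\T)$ for a two-graph $\T$ with a $2$-transitive automorphism group.
\end{lem}

\begin{proof}
Suppose that $\M$ is $2$-transitive with $c=2$. If the two edges between $x$ and $y$ had a common end in $x$, then they would cover one end of $x$ and both ends of $y$. No automorphism could then interchange $x$ and $y$. So the two edges are disjoint. Hence there is a sign matrix $S$ on $\M$ such that, for $x\ne y$, we have $(x,s)\sim(y,t)$ exactly when $st=S_{xy}$. That is, $\Gamma=D(\T)$, where $\T$ is the two-graph of $S$.

In any graph $D(\T)$, a permutation $g$ of $\M$ is induced by an element of $A$ if and only if $S_{x^gy^g}=\varepsilon(x)\varepsilon(y)S_{xy}$ for some signs $\varepsilon(x)$. By Section \ref{subsect:twographs}, this says that $g$ preserves $\T$. Thus $A^\M=\Aut(\T)$, and both implications follow.
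\end{proof}

\subsection{The case $c=1$}

The regular graphs in this case fall within the scope of the classification of symmetric spreads in \cite{FFXZ}, which goes through the list of $2$-transitive groups. We use a direct matrix argument instead. For the related description of the vertex-transitive complementary prisms, see \cite{Orel}.

\begin{lem}\label{lem:c1}
The matching $\M$ is $2$-transitive with $c=1$ if and only if $(\Gamma,\M)$ is as in (2), (3) or (4) of Theorem \ref{thm:perfect}.
\end{lem}

\begin{proof}
Suppose that $\M$ is $2$-transitive with $c=1$. Define a real matrix $C$ with zero diagonal by letting the edge between $x$ and $y$ be $\{(x,C_{xy}),(y,C_{yx})\}$. Interchanging the labels of the ends of $x$ multiplies row $x$ by $-1$. For $g\in A$ we have
\begin{equation}\label{eq:C}
C_{x^gy^g}=\varepsilon_g(x)C_{xy}.
\end{equation}

If row $x$ contains both signs, then some $g\in A$ fixes $x$ and maps a position with entry $1$ to a position with entry $-1$. Then $\varepsilon_g(x)=-1$, so the sum of the row equals its own negative and is zero. By transitivity, either every row is constant off the diagonal, or every row has sum zero. In the first case we relabel so that $C_{xy}=1$ for all $x\ne y$, and we obtain (2).

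Assume that all row sums are zero. By \eqref{eq:C}, the matrix $C^{\mathsf T}C$ is invariant under $A$, so it is constant off the diagonal. Its diagonal entries are $m-1$ and its row sums are zero. Hence $C^{\mathsf T}C=mI-J$, where $J$ is the all-ones matrix. The symmetric matrix $CC^{\mathsf T}$ has the same eigenvalues, so $CC^{\mathsf T}=mI-uu^{\mathsf T}$ for a real vector $u$. Comparing diagonal entries gives $u_x=\pm1$ for all $x$. After relabeling the ends of each $x$ with $u_x=-1$, we have $CC^{\mathsf T}=mI-J$. By \eqref{eq:C},
\[
(CC^{\mathsf T})_{x^gy^g}=\varepsilon_g(x)\varepsilon_g(y)(CC^{\mathsf T})_{xy}.
\]
All off-diagonal entries equal $-1$, so $\varepsilon_g(x)=\varepsilon_g$ does not depend on $x$.

It follows that $C_{xy}C_{yx}$ is invariant under $A$, and so $C^{\mathsf T}=\pm C$. Let $\Theta$ be the digraph on $\M$ whose arcs are the pairs $(x,y)$ with $C_{xy}=1$. Every vertex of $\Theta$ has positive out-degree. An element $g\in A$ that maps one arc of $\Theta$ to another has $\varepsilon_g=1$, and so preserves $\Theta$. One that maps an arc to a non-arc has $\varepsilon_g=-1$, and so maps $\Theta$ to its complement. Thus $\Theta$ is vertex-transitive, arc-transitive and self-complementary. If $C^{\mathsf T}=C$, then $\Theta$ is a graph and $\Gamma$ is its complementary prism, so Lemma \ref{lem:known}(b) gives (3). If $C^{\mathsf T}=-C$, then $\Theta$ is a tournament, and Lemma \ref{lem:known}(a) gives (4).

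Conversely, $c=1$ for all these graphs, and $S_m$ acts on the matching in (2). In (3), every automorphism $g$ of $\Theta$ acts by $(x,s)\mapsto(x^g,s)$, and every isomorphism $g$ from $\Theta$ to its complement acts by $(x,s)\mapsto(x^g,-s)$. Since $\Theta$ is arc-transitive, these maps are $2$-transitive on $\M$. In (4), the $2$-transitive group $\mathrm{AGL}(1,m)$ acts by $(x,s)\mapsto(ax+b,\chi(a)s)$, where $\chi$ is the quadratic character. These maps are automorphisms because $\chi(-1)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Passing to $\Gamma^*$ preserves $2$-transitivity, so we may assume that $c\le2$. The case $c=0$ is (1), and the case $c=1$ is Lemma \ref{lem:c1}. The case $c=2$ follows from Lemmas \ref{lem:c2} and \ref{lem:known}(c), since $D(\T)^*$ is the graph of the complementary two-graph.
\end{proof}

Finally, call $\M$ \textit{$2$-homogeneous} if $A$ is transitive on the unordered pairs of its edges. Only one further construction is needed to describe these matchings.

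\begin{prop}
Let $m\ge3$. A perfect matching $\M$ with $m$ edges is $2$-homogeneous if and only if it is as in Theorem \ref{thm:perfect}, or $m\equiv3\pmod4$ is a prime power and $\M$ is the natural matching of a graph of the following form. The vertex set is $\GF(m)\times\{1,-1\}$, and there is a set $E\subseteq\{1,-1\}^2$ such that, whenever $y-x$ is a nonzero square, $(x,s)\sim(y,t)$ exactly when $(s,t)\in E$.
\end{prop}

\begin{proof}
Suppose that $A^\M$ is $2$-homogeneous but not $2$-transitive. It is transitive, since $m\ge3$. No element of it interchanges two edges, so it has odd order. The kernel of $A$ on $\M$ is a $2$-group, and by the Schur--Zassenhaus theorem it has a complement $U$. Since $|U|$ is odd, $U$ has two orbits on vertices, each containing one end of every edge of $\M$. We use these orbits to assign the labels $\pm1$. An orbit of $U$ on ordered pairs of distinct edges of $\M$ is a vertex- and arc-transitive tournament, so it is a Paley tournament by Lemma \ref{lem:known}(a). The set of $(s,t)$ with $(x,s)\sim(y,t)$ is the same for all its arcs $(x,y)$, and this is the required set $E$.

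Conversely, the maps $(x,s)\mapsto(a^2x+b,s)$ with $a\ne0$ are automorphisms of any graph of this form, and they are $2$-homogeneous on $\M$.
\end{proof}

\end{document}
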